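\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\e{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\VC}{\mathrm{VC}}
\newcommand{\dev}{\mathrm{dev}}
\newcommand{\trip}{\mathrm{Trip}}
\newcommand{\Tw}{\mathit{Tw}}
\newcommand{\bx}[1]{\|#1\|_{\square}}

\begin{document}
\title[Growth of regular partitions for arbitrary error functions]{Growth of regular partitions of $3$-uniform hypergraphs: arbitrary error functions and the sharp wowzer height}
\author{Claude}
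\date{Autonomous unpublished manuscript}

\begin{abstract}
For a hereditary property $\calH$ of $3$-uniform hypergraphs, $T_{\calH}(\e_1,\e_2)$ denotes the number of vertex parts needed in Gowers' regularity lemma with error constant $\e_1$ and error function $\e_2$. Terry proved that $T_{\calH}$ is constant, polynomial, exponential, or at least wowzer for some choice of $\e_2$. We give upper and lower bounds of the same form throughout the last range, for every $\e_2$ below a fixed polynomial. This range splits into infinitely many classes. If $\calH$ has finite $\VC_2$-dimension, then $T_{\calH}$ is a tower of polynomial height with a single value of $1/\e_2$ on top, and a combinatorial invariant of $\calH$ says which value. Otherwise $T_{\calH}$ is obtained by iterating $x\mapsto \Tw(1/\e_2(x))$, and the number of iterations is $\Theta(\e_1^{-5/4})$. In particular, for polynomial $\e_2$ the wowzer height in this form of the regularity lemma is $\Theta(\e_1^{-5/4})$.
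\end{abstract}
\maketitle

\section{Introduction}

Gowers \cite{G97} showed that Szemer\'edi's regularity lemma requires tower-many parts, and Fox and Lov\'asz \cite{FL} found the order of the height for one formulation of it. For $3$-uniform hypergraphs, or $3$-graphs, the regularity lemma of Gowers \cite{G06} divides the vertices into $t$ parts and the pairs between any two parts into $\ell$ classes. The classes must be $\e_2(\ell)$-quasirandom, and the edges must be $\e_1$-quasirandom relative to them (see Section \ref{sec:reg}). Terry \cite{T3} introduced two functions recording how large $t$ and $\ell$ need to be in a hereditary property. All properties below are assumed to have arbitrarily large members.

\begin{definition}
Let $\calH$ be a hereditary $3$-graph property. Consider the pairs $(T,L)$ for which every large enough $H\in\calH$ has a $\dev_{2,3}(\e_1,\e_2(\ell))$-regular $(t,\ell,\e_1,\e_2(\ell))$-decomposition with $t\le T$ and $\ell\le L$. The least $T$ in such a pair is $T_{\calH}(\e_1,\e_2)$, and the least $L$ is $L_{\calH}(\e_1,\e_2)$.
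\end{definition}

Problem 1.7 of \cite{T3} asks how these functions behave when $\e_1$ is small and $\e_2$ decays fast enough. Put $\Tw(0,x)=x$, $\Tw(h+1,x)=2^{\Tw(h,x)}$ and $\Tw(h)=\Tw(h,1)$. Write $F^{(h)}$ for the $h$-th iterate of $F$, and let $W(h)=\Tw^{(h)}(1)$ be the wowzer function. The main theorem of \cite{T3}, which incorporates a bound from \cite{GSW1}, reads as follows. Its notation is recalled in Section \ref{sec:enc}.

\begin{theorem}[Terry {\cite[Theorems 1.9 and 1.12]{T3}}]\label{thm:terry}
Let $\calH$ be a hereditary $3$-graph property.
\begin{enumerate}[(a)]
\item If $k\otimes U(k)\in\trip(\calH)$ for all $k$, then for each small $\e_1$ there is some $\e_2$ with $T_{\calH}(\e_1,\e_2)\ge W(\Omega(\e_1^{-1/7}))$.
\item Otherwise, for small $\e_1$ and all $\e_2$ with $\e_2(x)$ below a suitable polynomial in $\e_1$ and $1/x$, the function $T_{\calH}$ is $2^{\e_1^{-\Theta(1)}}$, is $\e_1^{-\Theta(1)}$, or is constant.
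\end{enumerate}
\end{theorem}

The dependence on $\e_2$ in case (a) is left open in \cite{T3}. The general upper bound stated there iterates a tower in $1/\e_2$ a total of $O(\e_1^{-2})$ times. More is known for polynomial $\e_2$. If $\calH$ has infinite $\VC_2$-dimension, the construction of Moshkovitz and Shapira \cite{MS} gives the lower bound $W(\Omega(\log\e_1^{-1}))$.\footnote{This is the form recorded in \cite{GSW2}. In \cite{T3} it is quoted with an unspecified power of $\e_1^{-1}$ as the height.} If the dimension is finite, Gishboliner, Shapira and Wigderson \cite{GSW2} proved the upper bound $\Tw(\Tw(\e_1^{-O(1)}))$, and a lower bound $\Tw(\e_1^{-\Omega(1)})$ follows from \cite{T2}. They asked which error functions cause the change from tower to wowzer growth.

We determine the growth in case (a) for all error functions of the following kind.

\begin{definition}
A function $\e_2:\mathbb N\to(0,1]$ is \emph{admissible} for $\e_1$ if it is non-increasing and $\e_2(x)\le(\e_1/x)^{100}$ for all $x$. We then set $\Phi(x)=\Tw(\lceil 1/\e_2(x)\rceil)$.
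\end{definition}

Monotonicity is no restriction. Classes of pairs may be empty, so replacing $\e_2(x)$ by $\max_{y\ge x}\e_2(y)$ does not change $T_{\calH}$. The answer involves an invariant modelled on the blowups used to study $L_{\calH}$ in \cite{T4}.

\begin{definition}
A \emph{pattern} is a function $g:A\times B\times C\to\{0,1\}$, where $A,B,C$ are disjoint finite sets. We say $\calH$ \emph{realizes} $g$ if some $H\in\calH$ on $A\cup B\cup C$ satisfies $xyz\in E(H)\Leftrightarrow g(x,y,z)=1$ on $A\times B\times C$. We say $\calH$ \emph{encodes} a matrix $\Gamma:I\times J\to\{0,1\}$ if it realizes every pattern of the form $\Gamma(\kappa(x,y),b(z))$, with $\kappa:A\times B\to I$ and $b:C\to J$. Let $\lambda(\calH)\in\mathbb N\cup\{\infty\}$ be the supremum of the number of distinct rows of an encoded matrix.
\end{definition}

\begin{theorem}\label{thm:main}
For every hereditary $3$-graph property $\calH$ there are $c,C>0$ such that the following holds for all sufficiently small $\e_1$ and all admissible $\e_2$.
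\begin{enumerate}
\item (Iterated tower) If $\VC_2(\calH)=\infty$, then
$$\Phi^{(c\e_1^{-5/4})}(1)\le T_{\calH}(\e_1,\e_2)\le \Phi^{(C\e_1^{-5/4})}(1).$$
\item (Tower with moving top) If $\VC_2(\calH)<\infty$ and $\lambda(\calH)=\infty$, then
$$\Tw\big(\e_1^{-c},1/\e_2(\e_1^{-c})\big)\le T_{\calH}(\e_1,\e_2)\le \Tw\big(\e_1^{-C},1/\e_2(\e_1^{-C})\big).$$
\item (Tower with fixed top) If $2\le\lambda(\calH)=\lambda<\infty$, then
$$\Tw\big(\e_1^{-c},1/\e_2(\lambda)\big)\le T_{\calH}(\e_1,\e_2)\le \Tw\big(\e_1^{-C},1/\e_2(\lambda)\big).$$
\item (At most exponential) If $\lambda(\calH)=1$, then $\calH$ falls under Theorem \ref{thm:terry}(b).
\end{enumerate}
Exactly one case applies to $\calH$. Every case occurs, and so does every value of $\lambda$ in (3).
\end{theorem}

How small $\e_1$ must be does not depend on $\e_2$. So for rapidly decaying $\e_2$, different values of $\lambda$ give different growth rates, and case (a) of Theorem \ref{thm:terry} contains infinitely many classes. Ranges (2) and (3) also answer the question from \cite{GSW2}, in the present formulation of regularity. The error function is evaluated once and never iterated. Hence $T_{\calH}$ is of wowzer size in $1/\e_1$ exactly when that one value of $1/\e_2$ is. For polynomial $\e_2$ we have $\Tw(x)\le\Phi(x)\le\Tw(\Tw(x))$ once $x\ge1/\e_1$, which gives the following.

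\begin{corollary}
Fix $D\ge100$ and let $\e_2(x)=(\e_1/x)^D$. Then $T_{\calH}(\e_1,\e_2)=W(\Theta(\e_1^{-5/4}))$ in range (1), and $T_{\calH}(\e_1,\e_2)=\Tw(\e_1^{-\Theta(1)})$ in ranges (2) and (3).
\end{corollary}

Theorem \ref{thm:main} has two ingredients. In both, $\e_1$ is sufficiently small and $\e_2$ is admissible. The first covers the tower ranges.

\begin{theorem}\label{thm:tower}
Let $\calH$ be a hereditary $3$-graph property.
\begin{enumerate}[(a)]
\item If $2\le m\le\min\{\lambda(\calH),\e_1^{-1/100}\}$, then $T_{\calH}(\e_1,\e_2)\ge\Tw(\e_1^{-1/50}-1,1/\e_2(m))$.
\item If $\VC_2(\calH)<\infty$, there is $C=C(\calH)$ with $T_{\calH}(\e_1,\e_2)\le\Tw(\e_1^{-C},1/\e_2(m))$ for $m=\min\{\lambda(\calH),\e_1^{-C}\}$.
\end{enumerate}
\end{theorem}

The second gives the sharp number of iterations, for the vertices and the pairs at once.

\begin{theorem}\label{thm:top}
There are absolute constants $c,C>0$ for which the following hold.
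\begin{enumerate}[(a)]
\item Every $3$-graph has a regular decomposition with $t,\ell\le\Phi^{(C\e_1^{-5/4})}(1)$.
\item If $\VC_2(\calH)=\infty$, then $T_{\calH}(\e_1,\e_2)$ and $L_{\calH}(\e_1,\e_2)$ are at least $\Phi^{(c\e_1^{-5/4})}(1)$.
\end{enumerate}
\end{theorem}

The exponent has a simple source. Moving the edge density by about $\e_1^{1/8}$ on about an $\e_1$ fraction of the triples spoils regularity, and uses $\e_1\cdot\e_1^{1/4}$ of the available mean square density. For (a), we show that every cheaper obstruction can be removed by refining the vertices alone. For (b), we superimpose $\Omega(\e_1^{-5/4})$ such perturbations. The difficulty is that each is much smaller than the sum of the others, so a decomposition could try to make them cancel. We prevent this by using sign matrices that no decomposition can distinguish from matrices drawn after it was chosen.

We have not determined the best exponents $c$ and $C$ in ranges (2) and (3). There our bounds match up to a polynomial change in $\e_1$, as do those of Theorem \ref{thm:terry}(b).

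\subsection{Relationship to earlier constructions}
The outline of our wowzer lower bound is that of Moshkovitz and Shapira \cite{MS}. One views a $3$-graph as a graph between pairs and vertices, lets the two partitions force each other to refine, and closes the implications into a cycle. The colouring in Section \ref{sec:labels} is a variant of Gowers' construction \cite{G97}, and its analysis draws on \cite{MSshort,SRAL}. Adding dummy vertices to a hard graph is the idea behind Theorem \ref{thm:terry}(a). Lemma \ref{lem:signs} is a form of the fact that random functions are non-malleable two-source extractors, due to Cheraghchi and Guruswami \cite{CG}; see \cite{CGL} for the notion with many tamperings. The sources of the tools for Theorem \ref{thm:tower}(b) are given in Subsection \ref{ss:towerUB}.

\subsection{Outline}
Sections \ref{sec:not}--\ref{sec:enc} contain notation and preliminaries. Section \ref{sec:UB} proves Theorem \ref{thm:top}(a). Section \ref{sec:labels} builds the colouring used in both lower bounds. Section \ref{sec:tower} proves Theorem \ref{thm:tower}. Section \ref{sec:top} proves Theorem \ref{thm:top}(b) and then Theorem \ref{thm:main}. Two standard lemmas are proved in the appendix.

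\section{Notation}\label{sec:not}

From now on $\e=\e_1$ is sufficiently small and $\e_2$ is admissible. Heights, numbers of iterations and arguments of $\e_2$ are rounded down, and $\log$ has base $2$. Averages, measures and $L^p$ norms refer to the uniform probability measure. For a $3$-graph $H$ on $V$, the function $f:V^3\to\{0,1\}$ is the indicator of its ordered edges. It is symmetric.

Let $u$ be a real function on a product of two or three sets. Its cut norm is the maximum of $|\E u1_S|$ over product sets $S$. Its box norm is given by
$$\bx{u}^4=\E\prod_{i,j\in\{0,1\}}u(x_i,y_j)\qquad\text{or}\qquad \bx{u}^8=\E\prod_{i,j,k\in\{0,1\}}u(x_i,y_j,z_k).$$
We use the following standard properties of these norms (see \cite{G06}). In two variables,
\begin{equation}\label{eq:op}
|\E\, u(x,y)a(x)b(y)|\le\bx{u}\|a\|_2\|b\|_2,
\end{equation}
and $\bx{u}^4\le4\|u\|_{\rm cut}$ if $|u|\le1$. In three variables, $|\E u|\le\|\E_zu\|_2\le\bx{u}$, and $\bx{u}^8\le\|u\|_1$ if $|u|\le1$. Multiplying by a $[0,1]$-valued function of two of the three variables does not increase $\bx{u}$.

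\section{Regularity for $3$-graphs}\label{sec:reg}

\subsection{Regular decompositions}
We restate the definitions of \cite{T3} in terms of box norms. A \emph{$(t,\ell)$-decomposition} of $V$ consists of a partition $\calV$ of $V$ into $t$ \emph{parts} and a colouring $\chi:V^2\to[\ell]$. A \emph{cell} is a set $P=(X\times Y)\cap\chi^{-1}(\alpha)$ with $X,Y\in\calV$. Its density is $d_P=|P|/(|X||Y|)$, and it \emph{has $\dev_2(\delta)$} if $\bx{1_P-d_P}^4\le\delta$ on $X\times Y$.

A \emph{box} is a product $X\times Y\times Z$ of parts. A \emph{triad} $G=(P,Q,R)$ in this box consists of cells $P\subseteq X\times Y$, $Q\subseteq X\times Z$ and $R\subseteq Y\times Z$. We identify $G$ with its set of triangles, so $1_G=1_P1_Q1_R$. Let $d_G$ be the mean of $f$ on $G$, and put $D_G=d_Pd_Qd_R$. Norms of functions attached to a triad are taken on its box.

\begin{definition}
Let $\delta=\e_2(\ell)$. A triad $G$ is \emph{regular} if its cells have $\dev_2(\delta)$ and
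$$\bx{(f-d_G)1_G}^8\le\e(d_1d_2d_3)^4$$
for some positive $d_1,d_2,d_3$ within $\delta$ of $d_P,d_Q,d_R$. A decomposition is \emph{regular} if the cells with $\dev_2(\delta)$ cover at least $1-\e$ of $V^2$ and the regular triads cover at least $1-\e$ of $V^3$.
\end{definition}

This is what \cite{T3} calls a $\dev_{2,3}(\e_1,\e_2(\ell))$-regular $(t,\ell,\e_1,\e_2(\ell))$-decomposition. All our counting rests on the next fact, which follows from \eqref{eq:op} by fixing the other variables.

\begin{fact}\label{fact:count}
In the average of a product over independent vertices, suppose one factor is $1_P(x,y)$, the others are bounded by $1$, and none of the others involves both $x$ and $y$. Then replacing $1_P$ by $d_P$ changes the average by at most $\bx{1_P-d_P}$.
\end{fact}

\begin{definition}
The parts \emph{$\gamma$-determine} a function on $A\subseteq V$ if it agrees, on all but a $\gamma$ fraction of $A$, with a function that is constant on parts. We use the same language for cells and functions on $A\times B$, and for triads and functions on $V^3$.
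\end{definition}

\subsection{Good triads}
Fix a regular $(t,\ell)$-decomposition and let $\delta=\e_2(\ell)$. A cell is \emph{good} if it has $\dev_2(\delta)$, its density is at least $\e/\ell$, and both its parts have size at least $\e|V|/t$. A triad is \emph{good} if it is regular and its cells are good. Good cells cover at least $1-4\e$ of $V^2$, and good triads cover at least $1-7\e$ of $V^3$.

For a function $u$ of pairs, write $\|u\|_P^2=\E_{e\in P}u(e)^2$. Given good cells $Q\subseteq X\times Z$ and $R\subseteq Y\times Z$, put $\nu_Q=1_Q/d_Q$, $\nu_R=1_R/d_R$ and $\nu=\nu_Q\nu_R$. In the next lemma $x,y$ range over $X,Y$ and $z,z'$ range over $Z$.

\begin{lemma}\label{lem:good}
Let $Q,R$ be good, and let $X'\subseteq X$, $Y'\subseteq Y$, $Z'\subseteq Z$.
\begin{enumerate}[(a)]
\item If $|\psi|\le1$, then $|\E\,1_{X'}(x)1_{Y'}(y)\psi(z,z')(\nu(x,y,z)-1)(\nu(x,y,z')-1)|\le(\e/\ell)^{20}$.
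\item If $P\subseteq X\times Y$ is good, then $\|\E_z1_{Z'}(\nu-1)\|_P\le\e$.
\item If $G=(P,Q,R)$ is good, then $\|\E_z1_{Z'}(f-d_G)\nu\|_P\le2\e^{1/8}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), write $\nu(x,y,z)-1=(\nu_Q-1)\nu_R+(\nu_R-1)$. Apply \eqref{eq:op} to the first term with $y,z'$ fixed, and to the second with $x,z'$ fixed. Each contributes at most $\delta^{1/4}(\ell/\e)^4\le(\e/\ell)^{21}$. Part (b) follows by taking $\psi=1_{Z'\times Z'}$ and dividing by $d_P\ge\e/\ell$.

For (c), let $u=(f-d_G)1_G$ and $u_z=u(\cdot,\cdot,z)$. The function $u_zu_{z'}$ is supported on a rectangle whose sides have measures $a(z,z')=\E_x1_Q(x,z)1_Q(x,z')$ and $b(z,z')=\E_y1_R(y,z)1_R(y,z')$. By \eqref{eq:op} and H\"older's inequality,
$$\|\E_z1_{Z'}u\|_2^2\le\E_{z,z'}\bx{u_zu_{z'}}\sqrt{ab}\le\big(\E\bx{u_zu_{z'}}^4\cdot\E a^2\cdot\E b^2\big)^{1/4}=\bx{u}^2\bx{1_Q}\bx{1_R}.$$
We have $\bx{1_Q}\le d_Q+\delta^{1/4}$, and likewise for $R$. So regularity bounds the right side by $2\e^{1/4}d_Pd_Q^2d_R^2$. The left side equals $d_Pd_Q^2d_R^2\|\E_z1_{Z'}(f-d_G)\nu\|_P^2$.
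\end{proof}

\begin{lemma}\label{lem:dummy}
Suppose $f(x,y,z)=g(x,y)$ on $A\times B\times C$, where $|C|\ge\gamma|V|$. Then some function constant on cells agrees with $g$ on all but $O(\gamma^{-2}\e^{1/4})|V|^2$ pairs of $A\times B$.
\end{lemma}
\begin{proof}
The parts $Z$ with $|Z\cap C|\ge\gamma|Z|/2$ cover at least $\gamma/2$ of $V$. So, apart from cells of total measure $14\e/\gamma$, each cell $P$ is the first cell of a good triad $G$ whose third part is such a $Z$. Lemma \ref{lem:good}(b) and (c) with $Z'=Z\cap C$ give $\frac\gamma2\|1_{A\times B}(g-d_G)\|_P\le3\e^{1/8}$. The integer nearest $d_G$ therefore differs from $g$ on $O(\gamma^{-2}\e^{1/4})|P|$ pairs of $P\cap(A\times B)$.
\end{proof}

\section{Encodings and $\VC_2$-dimension}\label{sec:enc}

The $\VC_2$-dimension of $\calH$ is the supremum of the $k$ for which some member has vertices $a_i,b_j,c_S$, where $i,j\in[k]$ and $S\subseteq[k]^2$, such that $a_ib_jc_S$ is an edge exactly when $(i,j)\in S$. We only need the standard fact that $\VC_2(\calH)=\infty$ if and only if $\calH$ realizes every pattern (see \cite[Section 4]{T3} or \cite{GSW2}). In particular, $\VC_2(\calH)=\infty$ implies $\lambda(\calH)=\infty$.

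Submatrices of encoded matrices are encoded. Also, $m\ge2$ distinct rows of a matrix remain distinct on some set of at most $m-1$ columns, as one sees by adding columns one at a time.

In Theorem \ref{thm:terry}, $U(k)$ is the incidence graph between $[k]$ and its subsets. The $3$-graph $n\otimes F$ extends each edge of a graph $F$ by each of $n$ new vertices. The $3$-graph $\trip(H)$ has three copies of $V(H)$ as its classes and $f$ as its edge relation, and $\trip(\calH)$ is the hereditary closure of $\{\trip(H):H\in\calH\}$.

\begin{fact}\label{fact:two}
$\lambda(\calH)\ge2$ if and only if $k\otimes U(k)\in\trip(\calH)$ for all $k$.
\end{fact}
\begin{proof}
The condition $\lambda(\calH)\ge2$ says that every pattern independent of $z$ is realized, which gives one direction. For the other, every bipartite graph $F$ is induced in some $U(k)$, so $n\otimes F\in\trip(\calH)$ for all $n$ and $F$. Given $F$, enlarge it to a connected bipartite graph and replace each vertex by many twins, obtaining $F'$. In a copy of $n\otimes F'$ in $\trip(H)$, connectivity places the three classes in different copies of $V(H)$. For large $n$ we can greedily choose twins and new vertices that come from distinct vertices of $H$. These realize the pattern given by $F$.
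\end{proof}

\begin{fact}\label{fact:examples}
For each $m\in\{2,3,\dots,\infty\}$ there is $\calH_m$ with $\VC_2(\calH_m)<\infty$ and $\lambda(\calH_m)=m$.
\end{fact}
\begin{proof}
For finite $m$, let $\calH_m$ consist of the tripartite $3$-graphs with edge set $\{xyz:\kappa(x,y)=b(z)\}$, where $\kappa$ and $b$ take values in $[m]$. It encodes the $m\times m$ identity matrix, and it has at most $(m+2)^vm^{v^2/4}$ members on a given set of $v$ vertices. Encoding $\lambda$ distinct rows requires $\lambda^{n^2}$ members on $2n+O(1)$ vertices, so $\lambda(\calH_m)=m$. The union $\calH_\infty$ of these properties has $2^{O(v^2\log v)}$ members on $v$ vertices, too few to realize every pattern.
\end{proof}

\section{The general upper bound}\label{sec:UB}

The \emph{complexity} of a $(t,\ell)$-decomposition $\calP$ is $\max\{t,\ell\}$. Let $f_{\calP}$ equal $d_G$ on each triad $G$, and call $\|f_{\calP}\|_2^2$ the \emph{energy} of $\calP$. We need two routine refinements, proved in the appendix. The first is Chung's regularity lemma \cite{Chung}.

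\begin{lemma}\label{lem:refine}
Let $0<\tau<1$, and let a decomposition have complexity at most $y$, where $y\ge8$.
\begin{enumerate}[(a)]
\item Given $u_1,\dots,u_k:V^3\to[0,1]$, its vertex partition has a refinement with at most $\Tw(2k\tau^{-3},y)$ parts such that, on boxes of total measure at least $1-\tau$, each $u_i$ is within $\tau$ of its mean in cut norm.
\item Its colouring has a refinement with at most $\Tw(2\tau^{-3},y)$ colours such that the resulting $\calP$ has $\bx{f-f_{\calP}}^8\le\tau$ on boxes of total measure at least $1-\tau$.
\end{enumerate}
\end{lemma}

A function supported on a small product set can have box norm much larger than its $L^2$ norm. The next lemma shows that vertex quasirandomness of its square rules this out.

\begin{lemma}\label{lem:pasch}
If $g:X\times Y\times Z\to[-1,1]$ and $\|g^2-\E g^2\|_{\rm cut}\le\tau$, then $\bx{g}^8\le\|g\|_2^8+4\tau$.
\end{lemma}
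\begin{proof}
Split the eight factors in $\bx{g}^8$ by the parity of $i+j+k$. Cauchy--Schwarz and symmetry give $\bx{g}^8\le\E\prod_{i+j+k\text{ even}}g^2(x_i,y_j,z_k)$. Any two of these four triples share just one vertex. So the factors can be replaced by $\E g^2$ one at a time, each at a cost of at most $\tau$.
\end{proof}

\begin{proposition}\label{prop:increment}
If $\calP_0$ has complexity at most $\ell$, then some decomposition of complexity at most $\Phi(\Phi(\ell))$ is regular or has energy exceeding that of $\calP_0$ by more than $\e^{5/4}/1000$.
\end{proposition}
\begin{proof}
Write $\calP_0=(\calV_0,\chi_0)$ with $\chi_0:V^2\to[\ell]$, and put $\delta=\e_2(\ell)$ and $\tau=\delta/4$. We construct successive refinements $\calP_j=(\calV_j,\chi_j)$ and write $f_j=f_{\calP_j}$. To obtain $\calV_{j+1}$, apply Lemma \ref{lem:refine}(a) to the following functions:
\begin{itemize}
\item the $3\ell$ indicators that a given one of the three pairs has a given $\chi_0$-colour;
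\item the $\ell^3$ products of $(f_j-f_0)^2$ with the indicator of a triple of $\chi_0$-colours.
\end{itemize}
Then obtain $\chi_{j+1}$ from Lemma \ref{lem:refine}(b).

By orthogonality, $\|f_{j+1}-f_j\|_2^2\le\tau^3$ for some $j\le\tau^{-3}$. The complexity of $\calP_{j+1}$ is at most $\Tw(\delta^{-7},\ell+8)\le\Tw(\delta^{-8})\le\Phi(\Phi(\ell))$. If $\|f_j-f_0\|_2^2>\e^{5/4}/1000$, then $\calP_j$ has the required energy. Assume not. We show that the new vertex partition with the \emph{old} colouring, $(\calV_{j+1},\chi_0)$, is regular.

Outside boxes of total measure $3\tau$, both conclusions of Lemma \ref{lem:refine} hold and $\|f_{j+1}-f_j\|_2\le\tau$ on the box. All cells of the remaining boxes have $\dev_2(\delta)$. Discard the triads with a cell of density below $\e/(10\ell)$, and those on which $(f_j-f_0)^2$ has mean above $\e^{1/4}/100$. In total we have discarded measure at most $3\tau+3\e/10+\e/10<\e$.

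Let $G$ be a remaining triad and $D=D_G$. Admissibility gives $\tau^{1/8}\le\e D$. Fact \ref{fact:count} gives $D/2\le\E1_G\le2D$ and $\bx{1_G}\le2\sqrt D$. Put $g=(f_j-f_0)1_G$ and $g'=(f-f_j)1_G$. Since $f_0$ is constant on $G$,
$$(f-d_G)1_G=g+g'-\beta1_G,\qquad\text{where }\beta=\E(g+g')/\E1_G.$$
Lemma \ref{lem:pasch} gives $\bx{g}\le\frac1{10}\e^{1/8}\sqrt{2D}+2\e D$. Next, $\bx{g'}\le\bx{f-f_{j+1}}+\bx{f_{j+1}-f_j}\le2\e D$. Finally, $|\beta|\le\frac1{10}\e^{1/8}+4\e$. Together these yield $\bx{(f-d_G)1_G}\le\e^{1/8}\sqrt D$, so $G$ is regular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:top}(a)]
Start from the trivial decomposition and apply Proposition \ref{prop:increment} repeatedly. Energy lies in $[0,1]$, so at most $1000\e^{-5/4}+1$ applications are needed.
\end{proof}

\section{From cells to vertex parts}\label{sec:labels}

In all lower bound proofs, $V$ is a union of at most five classes of size $n$. We fix $\e$, $\e_2$ and arbitrary upper bounds on $t$ and $\ell$, and let $n\to\infty$ through suitably divisible values. The notation $o(1)$ refers to this limit.

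A \emph{sample} of a $[0,1]$-valued function $p$ on a product of two or three classes is a $\{0,1\}$-valued $g$ with $\bx{g-p}=o(1)$. A map from pairs to a fixed set $I$ is \emph{quasirandom} if each level set is a sample of the constant $1/|I|$. Independent random choices show that both exist. A \emph{labelling} of a class uses every label equally often.

\begin{lemma}\label{lem:colours}
If the cells $\eta$-determine a quasirandom $\rho:A\times B\to[N]$, then $\ell\ge(1-\eta-o(1))N$.
\end{lemma}
\begin{proof}
A function constant on cells takes at most $\ell$ values on each rectangle $(X\cap A)\times(Y\cap B)$. Up to $o(n^2)$ pairs, $\rho$ takes these values on at most an $\ell/N$ fraction of the rectangle.
\end{proof}

Let $M\ge8$ be a power of two and $h\ge0$. Put $\Lambda_0=\mathbb F_2^{\log M}$. Given $\Lambda_{j-1}$, let $\mathcal C_j\subseteq\{\pm1\}^{\Lambda_{j-1}}$ be a maximal family that is closed under negation and whose members pairwise differ in at least a quarter of the coordinates. Put $\Lambda_j=\Lambda_{j-1}\times\mathcal C_j$. Maximality and Hoeffding's inequality give $|\mathcal C_j|\ge\exp(|\Lambda_{j-1}|/8)$. Hence $\Lambda(M,h):=\Lambda_h$ satisfies
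\begin{equation}\label{eq:size}
|\Lambda(M,h)|\ge8\,\Tw(h,M/8).
\end{equation}
For $x=(x_0,\dots,x_h)$ and $y=(y_0,\dots,y_h)$ in $\Lambda(M,h)$, define
$$\kappa_0(x,y)=(-1)^{x_0\cdot y_0},\qquad\kappa_j(x,y)=x_j(y_{<j})\,y_j(x_{<j})\quad(1\le j\le h).$$
Let $\kappa=(\kappa_0,\dots,\kappa_h)$ and $\bar\kappa=\frac12+\frac1{2(h+1)}\sum_j\kappa_j$. These functions are symmetric, and they have the following properties.
\begin{enumerate}[(K1)]
\item If $x$ and $x'$ first differ in coordinate $j$, then $\kappa_j(x,y)\ne\kappa_j(x',y)$ for at least a quarter of all $y$.
\item For $j\ge1$, the average of $\kappa_j(x,y)$ over $y_j$ is zero.
\end{enumerate}
We apply the same notation to vertices through their labels.

\begin{proposition}\label{prop:labels}
Let the classes $A,B$ be labelled by $\Lambda(M,h)$. Consider a regular $(t,\ell)$-decomposition with $M\le\e_2(\ell)^{-1/20}$.
\begin{enumerate}[(a)]
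\item If the cells $10^{-12}$-determine $\kappa$ on $A\times B$, then the parts $\frac1{10}$-determine the labels on $A$ and on $B$.
\item If $h\le\e^{-1/50}$ and the cells $\e^{1/5}$-determine a sample $g$ of $\bar\kappa$ on $A\times B$, then the parts $\e^{1/50}$-determine the labels on $A$ and on $B$.
\end{enumerate}
\end{proposition}

There is no bound on $h$ in (a), because the error does not grow from one coordinate to the next.

\begin{proof}
Let $\zeta=10^{-3}$ in (a) and $\zeta=\e^{1/20}$ in (b). Let $\hat g$ be the given function constant on cells. Erase its values on cells that are not good, and on all $X\times Y$ with $|X\cap A|<\e|X|$ or $|Y\cap B|<\e|Y|$. Counting erased pairs as errors, there are at most $(\zeta^4+110\e)n^2\le2\zeta^4n^2$ errors.

For the rest of the proof, $X$ and $Y$ denote nonempty traces of parts on $A$ and $B$. For any set $S$ of values, $\hat g^{-1}(S)\cap(X\times Y)$ is the trace of a union of at most $\ell$ good cells. By \eqref{eq:op}, there is therefore $d=d(X,Y,S)$ such that
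\begin{equation}\label{eq:unif}
|\E_{X\times Y}(1[\hat g\in S]-d)1_{X'\times Y'}|\le\ell\,\e_2(\ell)^{1/4}\e^{-2}\le\zeta^2/M^2
\end{equation}
for all $X'\subseteq X$ and $Y'\subseteq Y$.

Call $(X,Y)$ \emph{clean} if at most a $\zeta^2$ fraction of $X\times Y$ consists of errors. Call a trace \emph{typical} if the traces forming clean pairs with it cover at least $1-\zeta$ of the other class. By Markov's inequality, typical traces cover at least $1-2\zeta$ of each class. The \emph{partners} of a typical $X$ are the typical $Y$ with $(X,Y)$ clean. They cover at least $1-3\zeta$ of $B$. Both inductions below treat the two classes together; we write the step for $A$.

(a) We show by induction on $j$ that $x_{\le j}$ is constant on at least $1-16\zeta$ of each typical trace. The total error is then at most $18\zeta<1/10$.

Let $X$ be typical and $Y$ a partner. We claim that $\kappa_{\le j}$ is constant on some rectangle in $X\times Y$ whose relative measure $\beta>0$, and whose errors' relative measure $\beta'$, satisfy $\beta'+\zeta^2/M^2\le32\zeta^2\beta$. For $j=0$, average over the at most $M^2$ rectangles on which $(x_0,y_0)$ is constant. For $j\ge1$, let $a$ and $b$ be the majority values of $x_{<j}$ on $X$ and of $y_{<j}$ on $Y$. Restrict to these values, and then to the more common values of $x_j(b)$ and $y_j(a)$. This gives $\beta\ge1/16$, which suffices.

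Let $v$ be the value of $\kappa_{\le j}$ on this rectangle, and let $S$ be the set of values extending $v$. Applying \eqref{eq:unif} to the rectangle gives $d\ge1-32\zeta^2$. Applying it to all of $X\times Y$ then shows that $\kappa_{\le j}=v$ on at least $1-34\zeta^2$ of $X\times Y$. So for random $x,x'\in X$ and $y\in B$,
$$\Pr[\kappa_{\le j}(x,y)\ne\kappa_{\le j}(x',y)]\le3\zeta+68\zeta^2\le4\zeta.$$
By (K1), $\Pr[x_{\le j}\ne x'_{\le j}]\le16\zeta$, which completes the induction.

(b) For each typical $X$ we find sets $X=X_{-1}\supseteq X_0\supseteq\dots\supseteq X_h$ such that $x_{\le j}$ is constant on $X_j$ and $|X_j|\ge(1-\zeta)|X_{j-1}|$. The total error is then at most $(h+3)\zeta\le\e^{1/50}$.

Suppose the sets with index $j-1$ are given. Let $\pi$ be the probability that two random elements of $X_{j-1}$ differ in coordinate $j$. It suffices to prove $\pi\le\zeta$. On $X_{j-1}\times B$ put
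$$u(x,y)=\kappa_j(x,y)-\mu_y,\qquad\mu_y=\E_{x'\in X_{j-1}}\kappa_j(x',y).$$
For each $y$ we have $\E_xu=0$ and $\E_x|u|=\E_xu\kappa_j=1-\mu_y^2\le2\pi$. By (K1), $\E_y(1-\mu_y^2)\ge\pi/2$. For $i<j$, the function $\kappa_i$ does not depend on $x\in X_{j-1}$, so it is orthogonal to $u$. For $i>j$, it is orthogonal to $u$ by (K2). Thus $\E u\bar\kappa\ge\pi/(4h+4)$.

For an upper bound, let $Y$ be a partner and $u'=u1_{X_{j-1}\times Y_{j-1}}$. This function has mean zero. It is a combination of at most $M^2$ disjoint rectangles (four if $j\ge1$), with coefficients bounded by $2$. By \eqref{eq:unif}, $|\E_{X\times Y}u'1[\hat g=1]|\le2\zeta^2$. Replacing $1[\hat g=1]$ by $g$ costs at most $2\zeta^2$. Replacing $g$ by $\bar\kappa$ costs $o(1)$, since a clean pair has $|X|,|Y|\ge\e^2n/t$. So $|\E_{X\times Y}u'\bar\kappa|\le5\zeta^2$.

The sets $Y_{j-1}$ of partners miss at most $(h+3)\zeta$ of $B$, and $|X_{j-1}|\ge|X|/2$. Therefore
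$$\frac{\pi}{4h+4}\le2(h+3)\zeta\pi+10\zeta^2.$$
Since $h^2\zeta\le\e^{1/100}$, this gives $\pi\le80(h+1)\zeta^2\le\zeta$.
\end{proof}

\section{The tower growth rates}\label{sec:tower}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem \ref{thm:tower}(a)]
Choose an encoded matrix $\Gamma$ with $m$ distinct rows, indexed by $0,\dots,m-1$, and fewer than $m$ columns. Let $h=\lfloor\e^{-1/50}\rfloor$, and let $M$ be the largest power of two not exceeding $\e_2(m)^{-1/20}$. Take classes $A,B,B',C$, and label $A$ and $B$ by $\Lambda(M,h)$. Let $g$ be a sample of $\bar\kappa$ on $A\times B$, and a quasirandom map to $\{0,\dots,m-1\}$ on $A\times B'$. Let $b$ label $C$ by the columns. Some $H\in\calH$ realizes $\Gamma(g(x,y),b(z))$.

Take a regular decomposition of $H$. Apply Lemma \ref{lem:dummy} once for each column, with $\gamma=1/(4m)$. The rows are distinct and $O(m^3\e^{1/4})\le\e^{1/5}$, so the cells $\e^{1/5}$-determine $g$ on $A\times B$ and on $A\times B'$. Lemma \ref{lem:colours} gives $\ell>m-1$, and hence $M\le\e_2(\ell)^{-1/20}$. Proposition \ref{prop:labels}(b) and \eqref{eq:size} now give
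$$t\ge\tfrac12|\Lambda(M,h)|\ge\Tw(h,M/8)\ge\Tw(h-1,1/\e_2(m)).\qedhere$$
\end{proof}

\subsection{The upper bound}\label{ss:towerUB}
Assume $\VC_2(\calH)<\infty$, and fix a $k\times k\times k$ pattern $g_0$ that $\calH$ does not realize. In this subsection constants may depend on $\calH$, and $H\in\calH$ is sufficiently large. We use three classical results.
\begin{itemize}
\item (Erd\H{o}s \cite{Erdos}) There is $c=c(k)>0$ such that, for large $m$, every subset of $[m]^3$ of size at least $m^{3-c}$ contains a product of three $k$-sets.
\item (Sauer--Shelah \cite{Sauer}) A set system on $N$ points of VC-dimension at most $d$ has at most $(N+1)^d$ members.
\item (Haussler \cite{Haussler}) In a set system of VC-dimension at most $d$ on a finite probability space, every $\xi$-separated subfamily has $O_d(\xi^{-d})$ members.
\end{itemize}

First we approximate $H$ by a decomposition that need not be regular. The qualitative statement is due to Chernikov and Towsner \cite{CT}, and the count of patterns is of the kind found in \cite{T18}.

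\begin{lemma}\label{lem:approx}
For small $\eta$ there is a decomposition of complexity $2^{\eta^{-O(1)}}$, with symmetric colouring, whose triads $\eta$-determine $f$.
\end{lemma}
\begin{proof}
Let $m=\lceil\eta^{-2/c}\rceil$. The realized $m\times m\times m$ patterns shatter no product of three $k$-sets, so there are at most $(m^3+1)^{m^{3-c}}$ of them. Choose $3m$ independent random vertices $x_i,y_j,z_l$. They are distinct with probability tending to $1$, so the array $(f(x_i,y_j,z_l))$ has entropy at most $m^{3-c/2}\le\eta m^3$.

By the chain rule, some entry $f(x,y,z)$ has entropy at most $\eta$ given all the others. It can therefore be predicted from them with error probability at most $\eta$. Fix the other $3m-3$ vertices so that this remains true, and let $S$ be the set they form. Colour each pair $(u,u')$ by $(f(u,u',v))_{v\in S}$, and partition the vertices $u$ according to $(f(u,v,v'))_{v,v'\in S}$. Every other entry of the array involves at most two of $x,y,z$, so it is determined by the triad containing $(x,y,z)$.
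\end{proof}

Next we make the cells quasirandom. This is a coloured version of the regular approximation bounds of Conlon and Fox \cite{CF} and Moshkovitz and Shapira \cite{SRAL}. The appendix gives a proof along the lines of \cite{SRAL}. Call a part \emph{large} if it has at least $\eta|V|/t$ vertices.

\begin{lemma}\label{lem:RA}
Let $0<\eta,\tau<1/2$ and $\ell_0\ge2$, and take a $(t_0,\ell_0)$-decomposition of a sufficiently large set, with symmetric colouring. One can refine its vertex partition into
$$t\le\Tw\big(O(\eta^{-2}\log\ell_0),\,t_0\ell_0/(\eta\tau)\big)$$
parts, and symmetrically recolour at most an $\eta$ fraction of the pairs, so that $\bx{1_P-d_P}\le\tau$ for every cell $P$ between large parts.
\end{lemma}

Finally we merge cells that behave alike, adapting Terry's argument from \cite{T22,T4}.

\begin{proof}[Proof of Theorem \ref{thm:tower}(b)]
Let $\xi=\e^3$. If $\lambda=\lambda(\calH)$ is finite, put $N=\lambda$, and let $\mathcal F$ consist of all matrices with $\lambda+1$ rows, all distinct, and at most $\lambda$ columns. Otherwise put $N=\lceil\xi^{-k}\rceil$, and let $\mathcal F$ consist of the $2^k\times k$ matrix with all possible rows. In both cases $\mathcal F$ is finite and none of its members is encoded. In the second case this holds because $g_0$ is not realized.

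Let $\eta=(\xi/N)^4$. Apply Lemma \ref{lem:approx}, obtaining $t_0$ parts and $\ell_0\ge2$ colours. Then apply Lemma \ref{lem:RA} with $\tau=\e_2(N)(\eta/\ell_0)^{1/\e}$. The triads of the result $4\eta$-determine $f$, and $t\le\Tw(\e^{-O(1)},1/\e_2(N))$. It remains to merge cells so as to obtain a regular decomposition with $N$ colours.

Choose a random triad by picking three parts independently in proportion to size, and then three cells independently in proportion to density. By Fact \ref{fact:count}, this law is within $O(\eta)$ in total variation of the law of the triad containing a random triple. Let $F(G)$ be the majority value of $f$ on $G$, taken to be $0$ for ties and empty triads. Call $G$ \emph{reliable} if its parts are large, its cells have density at least $\eta/\ell_0$, and $f=F(G)$ on at least $1-\sqrt\eta$ of $G$. A random triad is unreliable with probability $O(\sqrt\eta)$.

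For parts $X,Y$, view $F$ as a matrix whose rows are the cells $P\subseteq X\times Y$ and whose columns are the choices of $(Z,Q,R)$. Give the columns their probabilities as weights.

\begin{claim}\label{cl:embed}
No member of $\mathcal F$ appears in this matrix with all entries reliable.
\end{claim}
\begin{proof}
Suppose $\Gamma\in\mathcal F$ does. Take an unrealized pattern $\Gamma(\kappa(x,y),b(z))$ on $A_0\times B_0\times C_0$, of size $O(1)$. Map $A_0$ to $X$, $B_0$ to $Y$, and each $z\in C_0$ to the part of column $b(z)$, independently at random. The pattern prescribes a cell for every crossing pair. Let $D\ge(\eta/\ell_0)^{O(1)}$ be the product of their densities.

By Fact \ref{fact:count}, all pairs land in their cells with probability $D\pm O(\tau)$. The probability that this happens and a given triple has the wrong value of $f$ is at most $\sqrt\eta D+O(\tau)$. Two vertices coincide with probability tending to $0$. Since $\tau\le\e D$, some outcome realizes the pattern, a contradiction.
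\end{proof}

Call a row \emph{sound} if its unreliable entries have weight at most $\xi/(4N)$. Unsound cells have total measure $O(N\sqrt\eta/\xi)=O(\xi)$. There are no $N+1$ sound rows at pairwise distance more than $\xi$. Indeed, the columns reliable for all of them would have weight at least $1-\xi/2$, and the rows would be $\xi/2$-separated on these columns. This contradicts Claim \ref{cl:embed}, directly if $\lambda<\infty$ and by Haussler's bound otherwise. So the sound cells of each $X\times Y$ split into at most $N$ clusters of diameter at most $2\xi$. For now, let each unsound cell be its own cluster.

Resampling $P$ within its cluster, in proportion to density, preserves the law of a random triad and changes $F$ with probability at most $2\xi$. The same holds for $Q$ and for $R$, because $f$ and the colouring are symmetric. Resampling all three changes $F$ with probability at most $6\xi$, so the parts and clusters predict $F$ with error at most $6\xi$. Now use the sound clusters as colours $1,\dots,N$, and give the unsound cells colour $1$. The triads of this $(t,N)$-decomposition $O(\xi)$-determine $f$. Its cells between large parts satisfy $\bx{1_P-d_P}\le\ell_0\tau\le\e_2(N)$, so they have $\dev_2(\e_2(N))$.

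Apart from measure $3\eta+3\e/10+O(\xi/\e)<\e$, every triple lies in a triad $G$ with large parts, with cell densities at least $\e/(10N)$, and with $\min\{d_G,1-d_G\}\le\e/4$. For such $G$ let $u=(f-d_G)1_G$, so that $\|u\|_1\le\frac\e2\E1_G$. Bound the product defining $\bx{u}^8$ by $|u(x_0,y_0,z_0)|$ times the cell indicators of the other nine pairs. Fact \ref{fact:count} then gives $\bx{u}^8\le\frac\e2D_G^4+12\e_2(N)\le\e D_G^4$. Hence the decomposition is regular.
\end{proof}

\section{The fastest growth rate}\label{sec:top}

\subsection{Sign matrices}
For a matrix $\sigma$ and tuples $\mathbf i=(i_1,i_2)$ and $\mathbf v=(v_1,\dots,v_k)$, write $\sigma(\mathbf i,\mathbf v)$ for the $2\times k$ array $(\sigma(i_a,v_b))$.

\begin{lemma}\label{lem:signs}
Let $N$ be large, $2\le k\le\log N$, $I=[N]^2$ and $|J|=N$. Let $\tilde\sigma:I\times J\to\{\pm1\}$ be uniformly random. There is a fixed $\sigma:I\times J\to\{\pm1\}$ with the following properties.
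\begin{enumerate}[(a)]
\item Fix $\alpha\in[N]$ and $v,v'\in J$, and let $i$ be uniform in $\{\alpha\}\times[N]$. Then the laws of $(\sigma(i,v),\sigma(i,v'))$ and $(\tilde\sigma(i,v),\tilde\sigma(i,v'))$ are within $N^{-1/4}$ in total variation.
\item Let $\mu,\mu'$ be measures of mass at most $1$ on $I^2$ and $J^k$, whose coordinate marginals have all atoms at most $(\log N)/N$. Then for every $u\in\{\pm1\}^{2\times k}$,
$$\Big|\sum_{\mathbf i,\mathbf v}\mu(\mathbf i)\mu'(\mathbf v)\big(1[\sigma(\mathbf i,\mathbf v)=u]-\Pr[\tilde\sigma(\mathbf i,\mathbf v)=u]\big)\Big|\le N^{-1/4}.$$
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $\sigma$ at random. Hoeffding's inequality and a union bound give (a) with high probability.

Call a list of at most $N$ tuples \emph{thin} if no element occurs in more than $N^{1/10}$ of its terms. Fix $u$ and thin lists from $I^2$ and $J^k$. Let $\Sigma$ be $N^{-2}$ times the sum of the bracket in (b) over the two lists, so $\E_\sigma\Sigma=0$. If $i$ occurs in $m_i$ terms and $v$ in $m'_v$ terms, then changing $\sigma(i,v)$ changes $\Sigma$ by at most $m_im'_v/N^2$. The squares of these bounds sum to at most $2kN^{-9/5}$. By the bounded differences inequality,
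$$\Pr\big[|\Sigma|>\tfrac12N^{-1/4}\big]\le2\exp\big(-N^{13/10}/(4k)\big).$$
There are $\exp(O(N\log^2N))$ choices of $u$ and the lists. So we can fix $\sigma$ satisfying (a) and $|\Sigma|\le\frac12N^{-1/4}$ for all of them.

Given $\mu$ and $\mu'$, form lists by $N$ independent draws from each, where the missing mass corresponds to drawing nothing. The expectation of $\Sigma$ is now the sum in (b). Each element has expected multiplicity at most $\log^2N$, so by Chernoff's bound both lists are thin with probability at least $1-1/N$. Since $|\Sigma|\le1$ always, (b) follows.
\end{proof}

\subsection{The construction}
Let $\eta=10^{-12}$, and let $K$ be a large absolute constant. Implied constants below do not depend on $K$, and $\e$ is small in terms of $K$. Put
$$w=K\e^{1/8},\quad q=\lfloor1/(K\e)\rfloor,\quad m=\lfloor1/(2w^2)\rfloor,\quad s=qm,\quad k=\lceil1/\e\rceil.$$
Then $s\ge\e^{-5/4}/(4K^3)$.

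\emph{Vertex labels.} We define sets $\Lambda^1,\dots,\Lambda^{s+1}$ of even sizes $N_r=|\Lambda^r|$. Let $M_0$ be the largest power of two not exceeding $\e^{-4}$, and let $\Lambda^1=\Lambda(M_0,\lfloor\e^{-1/50}\rfloor)$. Given $N_r$, let $M_r$ be the largest power of two not exceeding $\e_2(N_r/2)^{-1/20}$. Put $h_r=\lfloor\log N_r\rfloor-1$ and $\Lambda^{r+1}=\Lambda(M_r,h_r)$. By \eqref{eq:size}, $N_{r+1}\ge\Tw(2,1/\e_2(N_r/2))$, so $h_{r+1}\ge\lceil1/\e_2(N_r/2)\rceil$. Using \eqref{eq:size} again,
\begin{equation}\label{eq:growth}
N_1\ge\Tw(\e^{-1/50}),\qquad N_{r+1}\ge2^{N_r},\qquad N_{r+2}/2\ge\Phi(N_r/2).
\end{equation}
Take five classes $A,B,B',B'',C$, and label each of them by each $\Lambda^r$. Write $v^r$ for the label of $v$ in $\Lambda^r$, and $v^0$ for the zeroth coordinate of $v^1$, which takes $M_0$ values.

\emph{Pair labels.} Fix a map $\rho=(\rho_1,\dots,\rho_s):V^2\to\prod_r[N_r]$ that is quasirandom between any two classes. The colouring $\kappa$ attached to $\Lambda^{r+1}$ takes at most $2^{h_r+1}\le N_r$ values. So for $e=(x,y)$ we may define
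$$\omega_r(e)=\big(\kappa(x^{r+1},y^{r+1}),\rho_r(e)\big)\in[N_r]^2.$$

\emph{Edge probabilities.} Fix a map $\phi$ from pairs of $0$-labels to $\mathbb Z/q\mathbb Z$ such that each level set is within $O(\e^2)$ of the constant $1/q$ in cut norm. A random map works, by Hoeffding's inequality and a union bound over the $4^{M_0}$ rectangles. Let $\sigma_r:[N_r]^2\times\Lambda^r\to\{\pm1\}$ be given by Lemma \ref{lem:signs}. For $e=(x,y)$ define
\begin{equation}\label{eq:p}
p(e,z)=\frac12+\frac12\sin\Big(w\sum_{j\in[s],\ j\equiv\phi(x^0,z^0)}\sigma_j(\omega_j(e),z^j)\Big).
\end{equation}
The sum has exactly $m$ terms.

Since $\VC_2(\calH)=\infty$, every pattern on $A\times(B\cup B'\cup B'')\times C$ is realized. So there is $H\in\calH$ such that
\begin{itemize}
\item $f$ is a sample of $p$ on $A\times B\times C$, and also on $C\times B'\times A$;
\item $f(x,z,y)=g(x,z)$ on $A\times C\times B''$, where $g$ is a sample of $\bar\kappa(x^1,z^1)$.
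\end{itemize}
Fix a regular $(t,\ell)$-decomposition of $H$. By Lemma \ref{lem:dummy}, the cells $\e^{1/5}$-determine $g$. Since $M_0\le\e_2(\ell)^{-1/20}$, Proposition \ref{prop:labels}(b) shows that
\begin{equation}\label{eq:base}
\text{the parts $\e^{1/50}$-determine $v^1$, and hence $v^0$, on $A$ and on $C$.}
\end{equation}

\subsection{From vertex parts to cells}

\begin{proposition}\label{prop:step}
Let $r\in[s]$. If the parts $\frac1{10}$-determine $z^r$ on $C$, then the cells $\eta$-determine $\omega_r$ on $A\times B$. The same holds with $(C,B',A)$ in place of $(A,B,C)$.
\end{proposition}
\begin{proof}
The two statements have the same proof. Suppose the first fails.

For each part $Z$, let $Z^*$ be a largest subset of $Z\cap C$ on which $(z^0,z^r)$ is constant. By hypothesis and \eqref{eq:base}, $\sum|Z^*|\ge0.8n$. Call $Z$ \emph{heavy} if $|Z^*|\ge|Z|/20$. The heavy parts satisfy $\sum|Z^*|\ge n/2$.

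For each part $X$, let $X^*$ be a largest subset of $X\cap A$ on which $x^0$ is constant. For a cell $P\subseteq X\times Y$, put $P^*=P\cap(X^*\times B)$. Call a nonempty cell $P$ \emph{mixed} if $|P^*|\ge\eta|P|/100$ and two independent random elements of $P^*$ have different $\omega_r$ with probability at least $\eta/4$. Guess the most common value of $\omega_r$ on each $P^*$. There are at most $\eta n^2/4$ errors from each of three sources: pairs outside all $P^*$, cells failing the first condition, and cells failing the second. So the mixed cells satisfy $\sum|P^*|\ge\eta n^2/4$.

For heavy $Z$, put $F(e,Z)=\E_{z\in Z^*}p(e,z)$. Regularity makes this nearly constant on most mixed cells.

\begin{claim}\label{cl:flat}
Apart from a set of pairs $(P,Z)$ with $\sum|P||Z|\le8\e|V|^3$, every mixed $P$ and heavy $Z$ satisfy $\operatorname{Var}_{e\in P^*}F(e,Z)=O(\e^{1/4})$.
\end{claim}
\begin{proof}
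Fix good cells $Q\subseteq X\times Z$ and $R\subseteq Y\times Z$. For $e\in X\times Y$ put
$$\Delta(e)=1_{X^*\times B}(e)\,\E_{z\in Z}1_{Z^*}(z)\,p(e,z)(\nu(e,z)-1).$$
We first show that $\E_{X\times Y}\Delta^2\le\e^3$. Expand the square using $z$ and $z'$. For fixed $z,z'$, the function $1_{X^*\times B}(e)(\nu(e,z)-1)(\nu(e,z')-1)$ is a bounded combination of rectangles. Also, $p(e,z)p(e,z')$ depends only on $\rho(e)$ and the labels of the ends of $e$. As $\rho$ is quasirandom, we may replace this product by its average over all values of $\rho(e)$, at a cost of $o(1)$.

The coordinates $\rho_j$ are independent in this average. By Lemma \ref{lem:signs}(a), the average is within $\sum_jN_j^{-1/4}\le\e^4$ of the expectation of the product when all the $\sigma_j$ are uniformly random. Since $x^0$ is constant on $X^*$, that expectation is a function $\psi(z,z')\in[0,1]$ not depending on $e$. By Lemma \ref{lem:good}(a), $\psi$ contributes at most $\e^{20}$. The error contributes at most $\e^4\,\E_e(\E_z(\nu+1))^2\le5\e^4$, by the same lemma. This proves the bound on $\E\Delta^2$.

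Consequently the cells $P\subseteq X\times Y$ with $\|\Delta\|_P^2>\e$ have total density at most $\e^2$. A good triad $G$ occupies at most $2D_G$ of its box. So the good triads with $\|\Delta\|_P^2>\e$ have total measure at most $2\e^2$. Apart from an exceptional set as in the claim, each $(P,Z)$ thus extends to a good triad $G$ with $\|\Delta\|_P^2\le\e$. On $P^*$ we have
$$\frac{|Z^*|}{|Z|}\big(F(\cdot,Z)-d_G\big)=\E_z1_{Z^*}(f-d_G)\nu+d_G\E_z1_{Z^*}(\nu-1)-\E_z1_{Z^*}(f-p)\nu-\Delta.$$
Multiply by $1_{P^*}$ and take $\|\cdot\|_P$. The first two terms give at most $2\e^{1/8}+\e$ by Lemma \ref{lem:good}. The third gives $o(1)$, because $f$ is a sample of $p$ and $G$ is good. The fourth gives at most $\sqrt\e$. For mixed $P$ and heavy $Z$, the ratios $|P^*|/|P|$ and $|Z^*|/|Z|$ are bounded below by absolute constants, and the claim follows.
\end{proof}

Consider the following experiment. Choose a mixed $P$ with probability proportional to $|P^*|$, and choose $(e_1,e_2)$ uniformly among the pairs of elements of $P^*$ with $\omega_r(e_1)\ne\omega_r(e_2)$. Independently, choose a heavy $Z$ with probability proportional to $|Z^*|$, and choose $z_1,\dots,z_k\in Z^*$ independently. The law of each $e_a$ is at most $16\eta^{-2}$ times the uniform law on $A\times B$. The law of each $z_b$ is at most twice the uniform law on $C$.

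The pairs $e_1,e_2$ share a value $x^0$, and the $z_b$ share values $z^0$ and $z^r$. Call $(P,Z)$ \emph{active} if $\phi(x^0,z^0)\equiv r$. By the choice of $\phi$, this has probability $1/q+O(\e^2)$, which lies between $1/(2q)$ and $2/q$. Let $\mathcal E$ be the event that $(P,Z)$ is active and $|\Theta|\ge w/5$, where
$$\Theta=\frac1k\sum_{b=1}^k\big(p(e_1,z_b)-p(e_2,z_b)\big).$$

\begin{claim}\label{cl:rough}
$\Pr[\mathcal E]\ge1/(8q)-\e^2$.
\end{claim}
\begin{proof}
For $0\le j\le s$, let $\pi_j$ be the probability of $\mathcal E$ when $\sigma_{j+1},\dots,\sigma_s$ are replaced in \eqref{eq:p} by independent uniformly random matrices. The decomposition and the experiment stay fixed. Thus $\pi_s=\Pr[\mathcal E]$.

To bound $\pi_0$, fix an active outcome of the experiment. The random sign $\tilde\sigma_r(\omega_r(e_1),z^r)$ occurs in every $p(e_1,z_b)$ and in no $p(e_2,z_b)$. Let $S_b$ be $w$ times the sum of the other signs in $p(e_1,z_b)$. Changing this one sign from $-1$ to $1$ increases $\Theta$ by $\sin w\cdot\frac1k\sum_b\cos S_b$. We have $\E(1-\cos S_b)\le mw^2/2\le1/4$, so $\frac1k\sum_b\cos S_b\ge1/2$ with probability at least $1/2$. In that case one of the two values of the sign gives $|\Theta|\ge\frac14\sin w\ge w/5$. Hence $\pi_0\ge1/(8q)$.

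Next we compare $\pi_j$ with $\pi_{j-1}$. Let the \emph{type} of $(e_1,e_2)$ record $x^0$, the values $\omega_i(e_a)$ for $i<j$, and whether $\omega_i(e_1)=\omega_i(e_2)$ for each $i>j$. Let the type of $(z_1,\dots,z_k)$ record $z^0$, the values $z_b^i$ for $i<j$, and which of $z_1^i,\dots,z_k^i$ coincide for each $i>j$. The two types fix the sign arrays at levels below $j$, and they fix the joint law of the random sign arrays at levels above $j$. So the conditional probability of $\mathcal E$, given the types and the $2\times k$ sign array $u$ at level $j$, is the same in the computations of $\pi_j$ and $\pi_{j-1}$.

Fix the two types. Restrict the laws of $(\omega_j(e_1),\omega_j(e_2))$ and $(z_1^j,\dots,z_k^j)$ to them, without normalizing. The resulting measures have marginal atoms $O(1/N_j)$, since $\rho_j$ and $z^j$ are asymptotically equidistributed. The two halves of the experiment are independent. By Lemma \ref{lem:signs}(b), the probability of seeing these types and a given $u$ changes by at most $N_j^{-1/4}$ when $\sigma_j$ is made random.

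By \eqref{eq:growth}, the number of choices of types and $u$ is at most
$$M_0^2\,(\log N_j)^{(k+4)s}\,2^{(k^2+1)s}\,4^k\le N_j^{1/8}.$$
So $|\pi_j-\pi_{j-1}|\le N_j^{-1/8}$, and these bounds sum to less than $\e^2$.
\end{proof}

By Hoeffding's inequality, $\Theta$ is within $w/10$ of $F(e_1,Z)-F(e_2,Z)$ except with probability $2\exp(-kw^2/200)\le\e^2$. Claim \ref{cl:rough} therefore gives
$$\Pr\big[(P,Z)\text{ is active and }|F(e_1,Z)-F(e_2,Z)|\ge w/10\big]\ge\frac1{9q}.$$
On the other hand, $(P,Z)$ is exceptional in Claim \ref{cl:flat} with probability $O(\e)=O(1/(Kq))$. Given any other $(P,Z)$, the law of $(e_1,e_2)$ is at most $4/\eta$ times the uniform law on $P^*\times P^*$. By Chebyshev's inequality, the difference then reaches $w/10$ with probability $O(\e^{1/4}/w^2)=O(K^{-2})$. Since $(P,Z)$ is active with probability at most $2/q$, the displayed probability is $O(1/(Kq))$. This is a contradiction for large $K$.
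\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{thm:top}(b)]
We show by induction on $r\le s+1$ that the parts $\frac1{10}$-determine $v^r$ on $A$ and on $C$. For $r=1$ this is \eqref{eq:base}. Suppose it holds for some $r\le s$. By Proposition \ref{prop:step}, the cells $\eta$-determine $\omega_r$ on $A\times B$ and on $C\times B'$. Lemma \ref{lem:colours}, applied to the second coordinate of $\omega_r$, gives $\ell\ge N_r/2$. Hence $M_r\le\e_2(\ell)^{-1/20}$. Proposition \ref{prop:labels}(a), applied to the first coordinate, now gives the statement for $r+1$.

In particular $\ell\ge N_s/2$ and $t\ge N_s/2$. By \eqref{eq:growth}, both are at least $\Phi^{(\lfloor(s-1)/2\rfloor)}(1)$. This holds for large $n$ whatever bounds on $t$ and $\ell$ were fixed, so it bounds both $T_{\calH}$ and $L_{\calH}$ from below. As $s\ge\e^{-5/4}/(4K^3)$, the theorem follows.
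\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Ramsey's theorem gives $\lambda(\calH)\ge1$, and $\lambda(\calH)<\infty$ implies $\VC_2(\calH)<\infty$. So exactly one case applies. Range (1) is Theorem \ref{thm:top}. Ranges (2) and (3) follow from Theorem \ref{thm:tower}, taking $m=\lfloor\e^{-1/100}\rfloor$ and $m=\lambda$ respectively in part (a). Range (4) is Fact \ref{fact:two}. The class of all $3$-graphs lies in range (1), the class of edgeless $3$-graphs lies in range (4), and Fact \ref{fact:examples} supplies the other examples.
\end{proof}

\appendix
\section{Proofs of standard lemmas}

\begin{proof}[Proof of Lemma \ref{lem:refine}]
For (a), suppose the failing boxes have measure more than $\tau$. In each one, choose a function $u_i$ and a product set witnessing the failure, and refine by the sides of all these sets. The number of parts goes from $t$ to at most $t2^{3t^2}$. The sum over $i$ of the mean square of the box averages of $u_i$ rises by more than $\tau^3$. So there are at most $k\tau^{-3}$ steps, and the bound follows from $y2^{3y^2}\le\Tw(2,y)$.

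For (b), suppose $\bx{f-f_{\calP}}^8>\tau$ on a box. Fixing $x_1,y_1,z_1$ in the definition of the norm gives functions $a(x,y)$, $b(x,z)$, $c(y,z)$, bounded by $1$, with $\E(f-f_{\calP})abc>\tau$. By multilinearity they can be taken $\pm1$-valued. Refine the colouring by these functions for all failing boxes. This multiplies the number of colours by at most $2^{3t}$. If the failing boxes have measure more than $\tau$, the energy rises by more than $\tau^3$. So there are at most $\tau^{-3}$ steps.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:RA}]
For a vertex partition, let $p(x,y)$ be the distribution of colours on the pair of parts containing $(x,y)$. We build partitions $\calV_i$ with $t_i$ parts and distributions $p_i$, starting from the given one. Put $y_i=t_i\ell_0/(\eta\tau)$ and $\theta_i=y_i^{-10}$. To obtain $\calV_{i+1}$ from $\calV_i$, keep refining by two sets as long as this raises $\E\|p\|_2^2$ by more than $\theta_i^2$, where $\|\cdot\|_2$ is the Euclidean norm. Then $t_{i+1}\le t_i4^{\theta_i^{-2}}$, so $y_{i+1}\le\Tw(O(1),y_i)$. By the stopping rule and Cauchy--Schwarz,
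\begin{equation}\label{eq:weak}
|\E(1[\chi=\alpha]-p_{i+1}(\alpha))\,\pi\,1_{S\times S'}|\le\theta_i
\end{equation}
for all colours $\alpha$, all $S,S'\subseteq V$, and all $\pi:V^2\to[0,1]$ constant on pairs of parts of $\calV_{i+1}$.

The mean entropy of $p_i$ is non-increasing and lies in $[0,\log\ell_0]$. So it drops by at most $\eta^2$ from $i$ to $i+1$, for some $i\le\eta^{-2}\log\ell_0$. By Pinsker's inequality, the mean total variation distance between $p_{i+1}$ and $p_i$ is at most $\eta/\sqrt2$. On each unordered pair of parts of $\calV_{i+1}$, take the transition matrix $\pi(\alpha,\beta)$ of an optimal coupling from $p_{i+1}$ to $p_i$. Recolour the unordered pairs independently using these matrices, obtaining $\chi'$. Then
$$\Pr[\chi'(x,y)=\beta]-p_i(\beta)=\sum_\alpha\big(1[\chi(x,y)=\alpha]-p_{i+1}(\alpha)\big)\pi(\alpha,\beta).$$
By \eqref{eq:weak}, Chernoff's bound and a union bound, some outcome changes at most an $\eta$ fraction of the pairs and satisfies $|\E(1[\chi'=\beta]-p_i(\beta))1_{S\times S'}|\le2\ell_0\theta_i$ for all $\beta,S,S'$. Every cell $P$ of $(\calV_i,\chi')$ between large parts then has $\|1_P-d_P\|_{\rm cut}\le4\ell_0\theta_it_i^2/\eta^2\le\tau^4/4$. Hence $\bx{1_P-d_P}\le\tau$.
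\end{proof}

\end{document}
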